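\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\uvec}{\mathbf u}
\newcommand{\vvec}{\mathbf v}
\newcommand{\xvec}{\mathbf x}
\newcommand{\avec}{\mathbf a}
\newcommand{\bvec}{\mathbf b}
\newcommand{\kvec}{\mathbf k}
\newcommand{\lvec}{\mathbf l}
\newcommand{\pvec}{\mathbf p}
\newcommand{\evec}{\mathbf e}
\newcommand{\nvec}{\mathbf n}
\newcommand{\fvec}{\mathbf f}
\newcommand{\hvec}{\mathbf h}
\newcommand{\Cvec}{\mathbf C}
\newcommand{\Gvec}{\mathbf G}
\newcommand{\Ovec}{\boldsymbol\Omega}
\newcommand{\Pvec}{\boldsymbol\Pi}
\newcommand{\wvec}{\boldsymbol\omega}
\newcommand{\ey}{\hat{\mathbf e}_y}
\newcommand{\ez}{\hat{\mathbf e}_z}
\newcommand{\Lmat}{\mathcal L}
\newcommand{\Dmat}{\mathcal D}
\newcommand{\Fmat}{\mathcal F}
\newcommand{\spec}{\operatorname{sp}}
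\newcommand{\conv}{\operatorname{conv}}

\title{Classification of multi-frequency Craik--Criminale solutions\\ of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Craik--Criminale (CC) solution of the incompressible Navier--Stokes (NS) equations consists of a flow with uniform velocity gradient and a Kelvin wave. All solutions that contain finitely many Kelvin waves with non-parallel wave vectors are determined here, for any time-dependent velocity gradient, any rotation rate and any viscosity, including zero. The waves never interact, and the solutions form four explicit families. The earlier classification of flows with finitely many Fourier modes is the case without a base flow. The solutions that can be assembled by ``WKB-bootstrapping'' are also determined, with infinitely many harmonics allowed in each phase. Every multi-frequency solution obeys a sharp amplitude bound that excludes parametric instability. The results are applied to elliptical and circular columnar flows, and to a tumbling, stretching flow that carries any number of incommensurate waves.
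\end{abstract}

\section{Introduction}

Craik \& Criminale (1986) established that a plane wave of any amplitude, riding on a flow that is linear in the coordinates, solves the full Navier--Stokes (NS) equations. The growing Kelvin waves of elliptic instability (Bayly 1986) are therefore exact solutions. Waves with parallel wave vectors can be superposed freely (see, for example, Singh \& Sridhar 2011). Fabijonas \& Holm (2004) sought solutions with several non-parallel wave vectors. Their method, called WKB-bootstrapping, adds the waves one at a time, using the geometrical optics equations of Lifschitz \& Hameiri (1991). It imposes the NS equations on a single flowline, and they noted that the result is not in general a global solution. Le Diz\`es \& Leblanc (2006) objected that validity on one flowline is not enough to continue the iteration. Cascades of Kelvin waves have since been used to construct singular Euler flows (OpenAI 2026; Alp\"oge, Buckmaster \& Coiculescu 2026), but there the waves are localized and accompanied by corrections. These works do not say which superpositions are exact.

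A separate line of research answers this question when there is no base flow. Elgindi, Hu \& \v Sver\'ak (2017) proved that a planar Euler flow with finitely many Fourier modes has its wave vectors on a line or on a circle. Kishimoto \& Yoneda (2022) classified such flows in three dimensions, allowing also viscosity and the Coriolis force. Li, Liu \& Zhang (2026) treat a related problem for finite-energy flows with finitely many modes in one variable. None of these results admits a background strain. Strain moves the wave vectors, amplifies the waves, and couples velocity components that would otherwise be passive.

This paper gives the classification for every linear base flow. First, we find all Craik--Criminale (CC) solutions with finitely many waves (Theorem~\ref{thm:main}). Nothing is assumed about the pressure, the motion of the wave vectors, or arithmetic relations among them. Second, we find all global solutions that can be reached by WKB-bootstrapping, with arbitrary periodic wave profiles (Theorem~\ref{thm:boot}). Third, we show that an unstable Kelvin wave on an elliptical column never belongs to a multi-frequency solution, and we exhibit strained flows that do carry arbitrarily many phases. From Elgindi {\it et al.} and Kishimoto \& Yoneda we take the use of the convex hull of the wave vectors. The parallel-transport argument in \S\ref{sec:3d} is also due to Kishimoto \& Yoneda. All steps are proved below in the form needed.

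\section{Craik--Criminale solutions with several phases}\label{sec:setup}

In a frame with constant angular velocity $\Ovec$, the NS equations are
\begin{equation}\label{eq:NS}
\partial_t\uvec+\uvec\cdot\nabla\uvec+2\Ovec\times\uvec+\nabla p=\nu\Delta\uvec,\qquad \nabla\cdot\uvec=0,
\end{equation}
where $\nu\ge0$, $\xvec\in\mathbb R^3$, and $t$ ranges over an open interval $T$ containing $0$. We look for real solutions
\begin{equation}\label{eq:ansatz}
\uvec=\Lmat(t)\xvec+\Cvec(t)+\vvec,\qquad \vvec=\sum_{\kvec\in S}\avec_{\kvec}(t)\,e^{i\kvec(t)\cdot\xvec}.
\end{equation}
Here $S$ is a finite set of wave vectors, distinct and nonzero at each time, and no amplitude $\avec_\kvec$ vanishes identically. All the functions of $t$ are continuously differentiable. We call a solution \emph{multi-frequency} if its wave vectors are not all parallel. Since \eqref{eq:ansatz} is analytic in $\xvec$, it makes no difference whether \eqref{eq:NS} is imposed on $\mathbb R^3$ or only on a neighbourhood of a flowline.

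Introduce the total vorticity $\Pvec=2\Ovec+\nabla\times(\Lmat\xvec)$ of the base flow and its rate of strain $\Dmat=\frac12(\Lmat+\Lmat^T)$. Put $\wvec=\nabla\times\vvec$ and $[\vvec,\hvec]=\vvec\cdot\nabla\hvec-\hvec\cdot\nabla\vvec$. Incompressibility means that $\operatorname{tr}\Lmat=0$ and $\kvec\cdot\avec_\kvec=0$, which we assume from now on.

A pressure exists exactly when the curl of \eqref{eq:NS} holds. The functions $e^{i\kvec\cdot\xvec}$ and $x_je^{i\kvec\cdot\xvec}$ are linearly independent, and $[\vvec,\wvec]=\nabla\times(\wvec\times\vvec)$ has no constant term. Separating the constant terms and the terms with a factor $x_j$ therefore gives
\begin{equation}\label{eq:frozen}
\dot\Pvec=\Lmat\Pvec,\qquad \dot\kvec=-\Lmat^T\kvec ,
\end{equation}
the second relation holding wherever $\avec_\kvec\ne0$. Thus the base flow is itself a solution, and the phases are frozen into it. Moving the origin along a flowline of the base flow removes $\Cvec$ and changes only the complex phases of the amplitudes, so we set $\Cvec=0$. The deformation gradient $\Fmat$, defined by $\dot\Fmat=\Lmat\Fmat$ and $\Fmat(0)=I$, has determinant one. The solution of \eqref{eq:frozen} is $\Pvec=\Fmat\Pvec(0)$, $\kvec=\Fmat^{-T}\kvec(0)$.

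Let $d_t=\partial_t+\Lmat\xvec\cdot\nabla$. On a sum of frozen waves this operator simply differentiates the coefficients. What remains of \eqref{eq:NS} is either of the equivalent equations
\begin{align}
(d_t-\Lmat-\nu\Delta)\wvec-\Pvec\cdot\nabla\vvec+[\vvec,\wvec]&=0,\label{eq:vort}\\
(d_t+\Lmat^T-\nu\Delta)\vvec+\Pvec\times\vvec+\vvec\cdot\nabla\vvec+\nabla P'&=0,\label{eq:vel}
\end{align}
where $P'$ is again a finite sum of waves. We say that the waves \emph{do not interact} if $[\vvec,\wvec]=0$. Each of them is then a Kelvin wave on its own. This is automatic when the wave vectors are all parallel, which is the classical CC case.

Suppose next that the wave vectors lie in a plane. Its normal can be taken to be a material vector $\evec=\Fmat\evec(0)$. Put $\nvec=\evec/|\evec|$. There are unique sums of waves $\psi$ and $\theta$, without constant terms, such that
\begin{equation}\label{eq:planar}
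\vvec=\frac{\nabla\psi\times\evec+\theta\evec}{|\evec|^2},\qquad
\wvec=\frac{\nabla\theta\times\evec}{|\evec|^2}+q\evec,\qquad q=-\frac{\Delta\psi}{|\evec|^2}.
\end{equation}
We abbreviate the first formula as $\vvec=(\psi,\theta)$. With the bracket $\{f,g\}=\evec\cdot(\nabla g\times\nabla f)/|\evec|^2$, one has $\vvec\cdot\nabla g=\{\psi,g\}$. The Jacobi identity then gives, for real or complex fields,
\begin{equation}\label{eq:comm}
\big[(\psi,\theta),(\varphi,\chi)\big]=\big(\{\psi,\varphi\},\ \{\psi,\chi\}-\{\varphi,\theta\}\big),
\qquad [\vvec,\wvec]=\big(\{\psi,\theta\},\ |\evec|^2\{\psi,q\}\big).
\end{equation}

Take the scalar products of \eqref{eq:vel} and \eqref{eq:vort} with $\evec$, and use $\dot\evec=\Lmat\evec$ together with
\[
\evec\cdot(\Pvec\times\vvec)=-\Pvec\cdot\nabla\psi,\qquad
\evec\cdot(d_t-\Lmat)\frac{\nabla\theta\times\evec}{|\evec|^2}=-2(\nvec\times\Dmat\nvec)\cdot\nabla\theta .
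\]
The result is
\begin{align}
(d_t-\nu\Delta)\theta+\{\psi,\theta\}&=\Pvec_\perp\cdot\nabla\psi,\label{eq:theta}\\
(d_t-\nu\Delta)q+\{\psi,q\}&=|\evec|^{-2}\,\Gvec\cdot\nabla\theta,\label{eq:q}
\end{align}
where $\Pvec_\perp$ is the part of $\Pvec$ perpendicular to $\nvec$, and
\begin{equation}\label{eq:G}
\Gvec=\Pvec_\perp+2\nvec\times\Dmat\nvec=2\nvec\times(\Lmat\nvec+\Ovec\times\nvec).
\end{equation}
These two equations are equivalent to \eqref{eq:vel}, because a vector $\mathbf R$ is parallel to $\kvec$ exactly when $\evec\cdot\mathbf R=\evec\cdot(\kvec\times\mathbf R)=0$. The vector $\Gvec$ is twice the angular velocity with which the axis $\nvec$ turns in an inertial frame. When it is nonzero, the axial velocity drives the axial vorticity as a buoyancy would.

We can now state the classification. Write $V_\kvec(t)=\exp(-\nu\int_0^t|\kvec|^2d\tau)$ and $\hat\kvec=\kvec/|\kvec|$, and let $\langle\cdot\rangle$ denote the constant term.

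\begin{theorem}\label{thm:main}
Suppose the wave vectors in \eqref{eq:ansatz} are not all parallel. Then $\uvec$ solves \eqref{eq:NS} if and only if \eqref{eq:frozen} holds on $T$ and $\vvec$ belongs to one of the following families. In {\rm(b)--(d)} the wave vectors are perpendicular to a material vector $\evec$, and all conditions hold for every $t\in T$.
\begin{enumerate}
\item[\rm(a)] \emph{Beltrami waves.} The base flow has no strain, $\Dmat\equiv0$. There is a real constant $\lambda$ with $\wvec=\lambda\vvec$, and
\[
\avec_\kvec(t)=V_\kvec(t)\,e^{i(\Pvec\cdot\kvec)t/\lambda}\,\Fmat(t)\avec_\kvec(0).
\]
\item[\rm(b)] \emph{Jets.} Here $\Gvec\equiv0$, the wave vectors are arbitrary in their plane, and $\avec_\kvec=\theta_\kvec(0)V_\kvec\,\evec/|\evec|^2$.
\item[\rm(c)] \emph{Waves with a common polarization.} All wave vectors have the same length $\lambda(t)$. There is a real constant $\kappa$ such that
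\begin{equation}\label{eq:balance}
\Pvec_\perp=\sigma^2\Gvec,\qquad\text{where }\ \sigma=\kappa\lambda/|\evec|^2,
\end{equation}
and the amplitudes are
\[
\avec_\kvec=\frac{|\evec|}{\lambda}\,q_\kvec\,\big(i\hat\kvec\times\nvec+\sigma\nvec\big),\qquad
q_\kvec=q_\kvec(0)V_\kvec\exp\Big(i\kappa\int_0^t\frac{\Gvec\cdot\kvec}{|\evec|^2}\,d\tau\Big).
\]
\item[\rm(d)] \emph{Inviscid vortices with axial flow.} Here $\nu=0$ and $\Pvec_\perp\equiv\Gvec\equiv0$. The wave vectors of $q$ have the same length $\lambda(t)$, and its coefficients are constant. Moreover $\theta=Q(q)-\langle Q(q)\rangle$ for a fixed real polynomial $Q$ of degree at least two.
\end{enumerate}
In every case the waves do not interact.
\end{theorem}

Sufficiency is a direct check. The term $[\vvec,\wvec]$ vanishes in (a) because $\wvec=\lambda\vvec$. It vanishes in (b)--(d) by \eqref{eq:comm}, noting that $\theta=\kappa q$ in (c). The stated amplitudes solve the remaining linear equations. Necessity is proved in \S\ref{sec:proof}.

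Since $d|\kvec|^2/dt=-2\kvec\cdot\Dmat\kvec$, equal lengths persist exactly when $\kvec\cdot\Dmat\kvec$ is the same for all the wave vectors concerned. With three or more directions, this says that the strain is isotropic within their plane.

Some members of these families are familiar. They include parallel flows and the eddies of Walsh (1992), reviewed by Prugger \& Rademacher (2020), and planar flows in an axisymmetric strain (Lundgren 1982). Setting $\Lmat=0$ gives $\Gvec=\Pvec_\perp$ and returns the problem solved by Kishimoto \& Yoneda (2022).

The theorem limits how fast a multi-frequency solution can grow. Normalize $|\evec(0)|=1$. In (b)--(d),
\[
|\avec_\kvec|^2=\frac{|q_\kvec|^2|\evec|^2}{|\kvec|^2}+\frac{|\theta_\kvec|^2}{|\evec|^2},
\]
and $|q_\kvec|$, $|\theta_\kvec|$ equal their initial values times $V_\kvec$. In the operator norm we have $|\evec|\le\|\Fmat\|$ and $|\kvec(0)|\le\|\Fmat\||\kvec|$. Also $|\evec|^{-1}\le\|\Fmat^{-1}\|\le\|\Fmat\|^2$, because $\det\Fmat=1$. Hence
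\begin{equation}\label{eq:bound}
|\avec_\kvec(t)|\le\|\Fmat(t)\|^2\,V_\kvec(t)\,|\avec_\kvec(0)| .
\end{equation}
Equality holds in (a), and also for jets along the contracting axis of an axisymmetric strain. In particular, if $\Fmat$ stays bounded, as it does in a flow with closed streamlines, then every multi-frequency solution has bounded amplitudes for $t\ge0$. The parametric growth available to a single Kelvin wave is excluded.

\section{Completeness of the four families}\label{sec:proof}

Given finitely many continuous functions on an interval, there is a subinterval on which each is either identically zero or nowhere zero. We apply this to the coefficients of the waves, and discard those that vanish. Let $\spec f$ denote the set of wave vectors present in a finite sum $f$. On such a subinterval $\spec(d_tf)\subset\spec f$.

In \S\S\ref{sec:2d} and \ref{sec:3d} we shrink subintervals freely. We show that every subinterval of $T$ contains one on which the wave vectors are all parallel or $\vvec$ has one of the forms (a)--(d). In \S\ref{sec:global} we pass to all of $T$.

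\subsection{Leading parts}

For a vector $\xi$, call $\kvec\cdot\xi$ the \emph{height} of $\kvec$. Let $H_f(\xi)$ be the greatest height in $\spec f$, and let the \emph{leading part} $f^\xi$ consist of the terms that attain it. The part of $\{f,g\}$ at height $H_f+H_g$ is $\{f^\xi,g^\xi\}$, and there is nothing higher. The same holds for $[\,\cdot\,,\cdot\,]$. Such Newton-polygon reasoning is standard for commuting polynomials.

If $f\ne0$ is real and has no constant term, then $\spec f$ is symmetric about the origin. For \emph{generic} $\xi$, meaning $\xi$ outside finitely many hyperplanes, $f^\xi$ is then a single wave of positive height.

\begin{lemma}\label{lem:similar}
Let $f$ and $g$ be nonzero real sums without constant terms. If $f^\xi$ and $g^\xi$ have parallel wave vectors for generic $\xi$, then $\conv\spec g=r\conv\spec f$ for some $r>0$.
\end{lemma}

\begin{proof}
Every vertex of either hull is parallel to a vertex of the other, so the hulls span the same subspace. On its unit sphere, $H_g/H_f$ is continuous and even. For generic $\xi$ this ratio is the ratio of the lengths of two vertices, so it takes finitely many values on a dense set. It is therefore a constant $r$. A convex body is determined by its support function.
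\end{proof}

The next lemma concerns complex sums with wave vectors in a plane. Let $X$ and $Y$ be nonzero single waves with distinct wave vectors $\pvec$ and $\pvec'$ of height one. Any sum all of whose terms have height $s$ can be written $\sum_bg_bX^{s-b}Y^b$ with real exponents $b$, once logarithms of $X$ and $Y$ are fixed. Directly from the definition of the bracket,
\begin{equation}\label{eq:rec}
\Big\{X+Y,\sum_bg_bX^{s-b}Y^b\Big\}=\frac{\evec\cdot(\pvec\times\pvec')}{|\evec|^2}\sum_b\big(b\,g_b-(s+1-b)\,g_{b-1}\big)X^{s+1-b}Y^b .
\end{equation}

\begin{lemma}\label{lem:edge}
{\rm(i)} Suppose all terms of $f\neq0$ and of $g$ have height one. If $\{f,g\}=0$, then $g$ is a constant multiple of $f$. In particular, if $\{f,\Delta f\}=0$, then $f$ has at most two wave vectors, and they have equal length.

{\rm(ii)} Suppose all terms of $g\ne0$ have height $s>0$. If $\{X+Y,g\}=0$, then $s$ is an integer and $g$ is a constant multiple of $(X+Y)^s$.
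\end{lemma}

\begin{proof}
(i) Order the points of the line of height one, and let $\pvec$ be the last point of $\spec f$. Subtract a multiple of $f$ from $g$ so that $\pvec\notin\spec g$. If $g$ is still nonzero, let $\lvec\ne\pvec$ be its last wave vector. Then $\pvec+\lvec$ arises in the bracket from just one pair, and that pair is not parallel. This contradicts $\{f,g\}=0$. The last assertion follows because a line meets a circle at most twice.

(ii) By \eqref{eq:rec}, $b\,g_b=(s+1-b)g_{b-1}$ for all $b$. In each class modulo one, the least $b$ with $g_b\neq0$ must be $0$. So all the exponents are non-negative integers. The greatest must equal $s$, and the recurrence gives $g_b=\binom sbg_0$.
\end{proof}

For an edge of a polygon or polyhedron $K$ that is symmetric about the origin, we always choose $\xi$ so that the height is one on that edge and less than one on the rest of $K$.

\begin{lemma}\label{lem:peel}
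Let $\psi$ be a real planar sum such that $K=\conv\spec\psi$ is a polygon whose boundary meets $\spec\psi$ only at the vertices. Let $m\ge1$ be an integer, and let $f$ be a real sum with $\spec f\subset mK$ and $\spec\{\psi,f\}\subset mK$. Then $f=c\psi^m+g$, where $c$ is real and $\spec g\subset(m-1)K$.
\end{lemma}

\begin{proof}
Fix an edge. If $H_f(\xi)>m-1$, then $\{\psi^\xi,f^\xi\}$ lies above height $m$ and must vanish. Lemma~\ref{lem:edge}(ii) then gives $H_f(\xi)=m$ and $f^\xi=c(\psi^\xi)^m$.

So on every edge the part of $f$ at height $m$ is $c(\psi^\xi)^m$, possibly with $c=0$. Here $c=f_{m\pvec}/\psi_\pvec^m$ for either endpoint $\pvec$. Adjacent edges share an endpoint, so $c$ is the same for all edges. It is real, because replacing $\pvec$ by $-\pvec$ conjugates it.

The sum $g=f-c\psi^m$ satisfies the hypotheses on $f$ and has no terms of height $m$ for any edge. By the first paragraph, none of its terms has height above $m-1$ for any edge.
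\end{proof}

\subsection{Wave vectors spanning a plane}\label{sec:2d}

If $\psi=0$, then \eqref{eq:q} gives $\Gvec\cdot\nabla\theta=0$. Since $\Gvec$ lies in the plane spanned by $\spec\theta$, we get $\Gvec=0$. Equation \eqref{eq:theta} then yields family (b). From here on let $\psi\ne0$, and put $K=\conv\spec\psi$.

\medskip\noindent\emph{The two hulls are similar.}
By \eqref{eq:theta}, $\spec\{\psi,\theta\}\subset\spec\psi\cup\spec\theta$. If $\theta\ne0$, it follows that $\{\psi^\xi,\theta^\xi\}=0$ whenever both heights are positive. For generic $\xi$ the two leading wave vectors are thus parallel, and Lemma~\ref{lem:similar} gives $\conv\spec\theta=rK$. If $\theta=0$, put $r=0$. In either case $K$ spans the plane, so it is a polygon.

\medskip\noindent\emph{If $r\ge2$, then $\Gvec=0$.}
Let $\pvec$ be a vertex of $K$. The coefficient of $\{\psi,q\}$ at $r\pvec$ is zero. Indeed, for $r>2$ this point lies outside $2K$, and for $r=2$ it arises only from the pair $(\pvec,\pvec)$. Also $r\pvec\notin\spec q$. So \eqref{eq:q} gives $(\Gvec\cdot\pvec)\theta_{r\pvec}=0$. As $\theta_{r\pvec}\ne0$ and the vertices span the plane, $\Gvec=0$.

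\medskip\noindent\emph{The wave vectors of $\psi$ lie on a circle.}
For any $r$, we now know that $\spec(\Gvec\cdot\nabla\theta)$ lies in the interior of $2K$. Hence \eqref{eq:q} gives $\{\psi^\xi,\Delta\psi^\xi\}=0$ on each edge. By Lemma~\ref{lem:edge}(i), $\spec\psi$ meets the boundary of $K$ only at the vertices.

Lemma~\ref{lem:edge}(ii), applied to $\theta^\xi$, now shows that $r$ is an integer. So either $r\le1$ or $\Gvec=0$, and in both cases \eqref{eq:q} gives $\spec\{\psi,q\}\subset K$. By Lemma~\ref{lem:peel} with $m=1$, $q$ is a multiple of $\psi$. That is,
\begin{equation}\label{eq:circle}
q=\lambda^2\psi/|\evec|^2,\qquad |\kvec|=\lambda(t)\ \text{ on }\spec\psi,\qquad\{\psi,q\}=0 .
\end{equation}

\medskip\noindent\emph{The case $r\le1$.}
Lemma~\ref{lem:peel} gives $\theta=\kappa(t)q$ with $\kappa$ real. Both brackets vanish, and \eqref{eq:q} and \eqref{eq:theta} become
\[
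\dot q_\kvec=\Big(-\nu\lambda^2+i\kappa\frac{\Gvec\cdot\kvec}{|\evec|^2}\Big)q_\kvec,\qquad
\dot\kappa+i\kappa^2\frac{\Gvec\cdot\kvec}{|\evec|^2}=i\,\frac{|\evec|^2}{\lambda^2}\,\Pvec_\perp\cdot\kvec .
\]
The real part of the second equation says that $\kappa$ is constant. Its imaginary part, for two independent wave vectors, is \eqref{eq:balance}. This is family (c).

\medskip\noindent\emph{The case $r\ge2$.}
Here $\Gvec=0$, so $d_tq=-\nu\lambda^2q$. Lemma~\ref{lem:peel} gives $\theta=c(t)q^r+g$, with $c$ real and nonzero and $\spec g\subset(r-1)K$.

Take an edge with endpoints $\pvec,\pvec'$, ordered so that $\evec\cdot(\pvec\times\pvec')>0$. Write $q^\xi=X+Y$, and write the part of $g$ at height $r-1$ as $\sum_{0\le b\le r-1}g_bX^{r-1-b}Y^b$. At height $r$, equation \eqref{eq:theta} equates the bracket of $\psi^\xi$ and this part with $-(d_t-\nu\Delta)\big(c(X+Y)^r\big)$. Now
\[
|(r-b)\pvec+b\pvec'|^2=r^2\lambda^2-b(r-b)|\pvec-\pvec'|^2 .
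\]
Using \eqref{eq:rec}, we obtain for the integers $0\le b\le r$
\begin{equation}\label{eq:sub}
\frac{\evec\cdot(\pvec\times\pvec')}{\lambda^2}\big(b\,g_b-(r-b)g_{b-1}\big)
=-\binom rb\Big(\dot c+r(r-1)\nu\lambda^2c-\nu c\,b(r-b)|\pvec-\pvec'|^2\Big).
\end{equation}
The equation with $b=0$ is $\dot c=-r(r-1)\nu\lambda^2c$. Put $g_b=\binom{r-1}b\eta_b$. The equations with $1\le b\le r-1$ then reduce to
\begin{equation}\label{eq:incr}
\eta_b-\eta_{b-1}=r\nu c\lambda^2\,\frac{|\pvec-\pvec'|^2}{\evec\cdot(\pvec\times\pvec')} .
\end{equation}

The number $\eta_0$ is the coefficient of $g$ at $(r-1)\pvec$ divided by $q_\pvec^{r-1}$, so it depends only on the vertex $\pvec$. The number $\eta_{r-1}$ is the same quantity at $\pvec'$. Summing \eqref{eq:incr} over $b$ and around the polygon therefore gives zero on the left. On the right it gives a positive multiple of $\nu c$. We conclude that $\nu=0$, and then $c$ and the coefficients of $q$ are constant.

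Consequently $\theta-c(q^r-\langle q^r\rangle)$ also solves \eqref{eq:theta}, and its wave vectors lie in $(r-1)K$. Lemmas~\ref{lem:similar} and \ref{lem:edge}(ii) apply to it as they did to $\theta$, so we may repeat the step. After finitely many steps,
\[
\theta=Q(q)-\langle Q(q)\rangle+c_1(t)q,
\]
where $Q$ has constant coefficients and $c_1$ is real. Equation \eqref{eq:theta} now reads $\dot c_1=i|\evec|^2\lambda^{-2}\Pvec_\perp\cdot\kvec$ for all $\kvec\in\spec q$. One side is real and the other imaginary. Thus $c_1$ is constant and $\Pvec_\perp=0$, which is family (d).

\subsection{Wave vectors spanning three dimensions}\label{sec:3d}

Now $K=\conv S$ is a polyhedron, and \eqref{eq:vort} gives $\spec[\vvec,\wvec]\subset S$.

\medskip\noindent\emph{Edges.}
Take an edge with endpoints $\pvec,\pvec'$. The leading part $\vvec^\xi$ has its wave vectors in the plane through this edge and the origin. Let $\evec$ be a unit normal to that plane and write $\vvec^\xi=(\psi,\theta)$. Since $[\vvec^\xi,\wvec^\xi]=0$, formula \eqref{eq:comm} gives $\{\psi,\theta\}=\{\psi,\Delta\psi\}=0$. By Lemma~\ref{lem:edge}(i) there are two possibilities.
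\begin{enumerate}
\item[(1)] $\psi=0$. Then $\avec_\pvec$ and $\avec_{\pvec'}$ are both multiples of $\evec$.
\item[(2)] $\theta=c\psi$ for a complex constant $c$, $\spec\psi=\{\pvec,\pvec'\}$, and $|\pvec|=|\pvec'|$. Then $\avec_\pvec$ and $\avec_{\pvec'}$ are multiples of $i\pvec\times\evec+c\evec$ and $i\pvec'\times\evec+c\evec$, respectively.
\end{enumerate}
In both cases, the rotation about $\evec$ that takes $\hat\pvec$ to $\hat\pvec'$ takes $\avec_\pvec$ to a complex multiple of $\avec_{\pvec'}$. This rotation is parallel transport on the unit sphere along the radial projection of the edge.

\medskip\noindent\emph{Vertices.}
By the Gauss--Bonnet theorem, transport around a face rotates the tangent plane through the solid angle of that face. A centrally symmetric polyhedron has at least six faces, so some face has solid angle in $(0,2\pi/3]$. At a vertex $\pvec$ of this face, $\avec_\pvec$ is an eigenvector of a plane rotation through that angle. It is therefore circularly polarized: $i\hat\pvec\times\avec_\pvec=\pm\avec_\pvec$.

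Rotations preserve this relation and the edge graph is connected, so it holds with one sign at all vertices. A circularly polarized vector is not a multiple of a real vector, so possibility (1) never occurs. All vertices thus have the same length. There is a real $\lambda$ such that $\hvec=\wvec-\lambda\vvec$ has no wave vector at a vertex of $K$.

\medskip\noindent\emph{The remaining waves.}
Suppose $\hvec\ne0$. We have $[\vvec,\hvec]=[\vvec,\wvec]$, so $\spec[\vvec,\hvec]\subset S$. For generic $\xi$, the leading terms $\avec_\pvec e^{i\pvec\cdot\xvec}$ of $\vvec$ and $\hvec_\lvec e^{i\lvec\cdot\xvec}$ of $\hvec$ must therefore commute:
\[
(\avec_\pvec\cdot\lvec)\,\hvec_\lvec=(\hvec_\lvec\cdot\pvec)\,\avec_\pvec .
\]
The scalar product with $\pvec$ shows that one of the two scalar factors vanishes, and then so does the other. The real and imaginary parts of $\avec_\pvec$ span the plane perpendicular to $\pvec$, so $\lvec$ is parallel to $\pvec$. By Lemma~\ref{lem:similar}, $\conv\spec\hvec=sK$. Here $0<s<1$, because $\spec\hvec$ lies in $K$ and omits the vertices.

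Return to an edge of $K$. The leading part of $\hvec$ has its wave vectors in the same plane as $\vvec^\xi=(\psi,c\psi)$, so we may write $\hvec^\xi=(\varphi,\chi)$. The equation $[\vvec^\xi,\hvec^\xi]=0$ and \eqref{eq:comm} give $\{\psi,\varphi\}=\{\psi,\chi\}=0$. At least one of $\varphi,\chi$ is nonzero, so $s$ is an integer by Lemma~\ref{lem:edge}(ii). This is a contradiction. Hence $\wvec=\lambda\vvec$, and the waves do not interact.

\medskip\noindent\emph{The strain vanishes.}
For each wave, \eqref{eq:vort} now reads
\begin{equation}\label{eq:belt}
\frac{d}{dt}(\lambda\avec)-\lambda\Lmat\avec-i(\Pvec\cdot\kvec)\avec+\nu\lambda^3\avec=0 .
\end{equation}
Circular polarization gives $\avec\cdot\avec=0$, with no complex conjugation, and hence $\avec\cdot\dot\avec=0$. The scalar product of \eqref{eq:belt} with $\avec$ yields $\avec\cdot\Dmat\avec=0$. The real and imaginary parts of $\avec$ are orthogonal and of equal length. It follows that $\xvec\cdot\Dmat\xvec=\delta|\xvec|^2$ on the plane perpendicular to $\kvec$, for some $\delta$.

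Any two such planes share a line, so $\delta$ is the same for all the waves. The quadratic form of $\Dmat-\delta I$ then vanishes on three distinct planes. A nonzero quadratic form has at most two linear factors, so $\Dmat=\delta I$. Taking the trace gives $\Dmat=0$. Thus $\lambda$ is constant, and \eqref{eq:belt} integrates to family (a).

\subsection{Extension to all times}\label{sec:global}

We have shown that $[\vvec,\wvec]=0$ for a dense set of times. By continuity this holds on $T$. Wherever $\avec_\kvec\ne0$, it then obeys a homogeneous linear differential equation whose coefficients are continuous on $T$. So it never vanishes, \eqref{eq:frozen} holds throughout, and $S(t)=\Fmat^{-T}S(0)$.

If $S$ spans three dimensions, then $\Dmat\equiv0$ by continuity, and (a) holds on $T$ by uniqueness for the linear equations. If $S$ spans a plane and $\psi\equiv0$, we have (b).

Otherwise, let $T_0$ be a maximal interval on which $\psi\ne0$. On a dense set of subintervals of $T_0$ the solution has form (c) or (d). In (c) every point of $S$ is a vertex of $\conv S$, whereas in (d) the points of $\spec q$ are interior. Linear maps preserve this distinction, so only one of the two forms occurs. In either form $d|q_\kvec|^2/dt=-2\nu|\kvec|^2|q_\kvec|^2$, and this extends to $T_0$ by continuity. Hence $\psi$ cannot vanish at an endpoint of $T_0$ within $T$, and $T_0=T$.

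In case (c), $\theta_\kvec/q_\kvec$ is continuously differentiable on $T$ and its derivative vanishes on a dense set. So one constant $\kappa$ serves throughout. In case (d), $\Gvec=\Pvec_\perp=0$ on $T$ by continuity. So all the coefficients are constant, and one polynomial $Q$ serves throughout. The conditions on the lengths, and \eqref{eq:balance}, extend by continuity. This completes the proof of Theorem~\ref{thm:main}.

\section{WKB bootstrapping}

The algorithm of Fabijonas \& Holm (2004) allows each phase to carry infinitely many harmonics, so it is not entirely covered by Theorem~\ref{thm:main}. Starting from $\uvec^{(0)}=\Lmat\xvec$, it forms
\begin{equation}\label{eq:chain}
\uvec^{(n)}=\uvec^{(n-1)}+\fvec_n,\qquad \fvec_n=\sum_{m\ne0}\avec^{(n)}_m(t)\,e^{im\kvec^{(n)}(t)\cdot\xvec},\qquad n=1,\dots,N.
\end{equation}
We assume that each $\fvec_n$ is real and smooth, and is not the zero field at any time. The $\kvec^{(n)}$ are nonzero, and no two of them are parallel for all time. We call $\fvec_n$ a \emph{single harmonic} if only one pair $\pm m$ is present.

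\begin{theorem}\label{thm:boot}
Let $N\ge2$, and suppose that $\uvec^{(0)},\dots,\uvec^{(N)}$ all solve \eqref{eq:NS} on $\mathbb R^3$. Then one of the following holds for $\vvec=\fvec_1+\dots+\fvec_N$.
\begin{enumerate}
\item[\rm(i)] The field $\vvec$ consists of jets as in family {\rm(b)}, with any number of harmonics.
\item[\rm(ii)] Each $\fvec_n$ is a single harmonic, and $\vvec$ belongs to family {\rm(a)} or {\rm(c)}.
\end{enumerate}
Conversely, all such fields can be built one phase at a time, in any order.
\end{theorem}

\begin{proof}
The converse is clear, since deleting waves from these families leaves a solution.

For the direct statement, fix $n$ and write $\fvec=\fvec_n$, $\kvec=\kvec^{(n)}$, $s=\kvec\cdot\xvec$ and $\vvec=\fvec_1+\dots+\fvec_{n-1}$. Subtract the vorticity equations of $\uvec^{(n)}$ and $\uvec^{(n-1)}$. Every term is bounded in $\xvec$ except $\big((\dot\kvec+\Lmat^T\kvec)\cdot\xvec\big)\,\partial_s(\nabla\times\fvec)$. The second factor is periodic and nonzero, so $\kvec$ is frozen. In particular, no two of the $\kvec^{(n)}$ are ever parallel.

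The terms that do not involve $\vvec$ have their wave vectors on the line through $\kvec$. The cross terms have theirs off that line. So both groups vanish. Each harmonic of $\fvec$ is therefore a Kelvin wave, present either always or never, and
\begin{equation}\label{eq:cross}
[\vvec,\nabla\times\fvec]+[\fvec,\nabla\times\vvec]=0 .
\end{equation}
We use two observations.

\emph{Pairs.} Suppose that no harmonic of $\fvec_j$ interacts with any harmonic of $\fvec_n$. Use \eqref{eq:comm} in the plane of their wave vectors. For $\pvec\in\spec\fvec_j$ and $\lvec\in\spec\fvec_n$ it gives
\[
\psi_\pvec\theta_\lvec=\psi_\lvec\theta_\pvec,\qquad \psi_\pvec\psi_\lvec\,(|\pvec|^2-|\lvec|^2)=0 .
\]
If one coefficient of $\psi$ is nonzero, the first relation shows that all are, and the second that all the lengths agree. So either both fields are single harmonics, or both are parallel to $\kvec^{(j)}\times\kvec^{(n)}$ at all times.

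\emph{Transverse derivatives.} Let $w$ be a smooth scalar sum of waves whose wave vectors lie on finitely many lines through the origin, none parallel to $\kvec$. Let $\bvec(s)$ be continuous and perpendicular to $\kvec$. If $\bvec\cdot\nabla w=0$, then $\bvec\cdot\pvec\equiv0$ for every $\pvec\in\spec w$. To see this, group the terms of $w$ by the part $\lvec$ of $\pvec$ perpendicular to $\kvec$, so that $w=\sum_\lvec w_\lvec(s)e^{i\lvec\cdot\xvec}$. Then $(\bvec\cdot\lvec)w_\lvec=0$, and each $w_\lvec$ is a nonzero finite exponential sum, whose zeros are isolated. In a plane, taking $\bvec=\nabla g\times\evec$ shows that $\{w,g(s)\}=0$ with $w\ne0$ forces $g$ to be constant.

We now argue by induction on $n$. It suffices to show that the fields are all jets along one axis or all single harmonics. In the first case \eqref{eq:q} gives $\Gvec\equiv0$. In the second, Theorem~\ref{thm:main} applies. It cannot give family (d), because that family has two harmonics $\pvec$ and $r\pvec$ on one line.

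For $n=2$, the sums $\pvec+\lvec$ arising in \eqref{eq:cross} are all distinct, so the observation on pairs applies. For $n\ge3$ there are three cases.

\emph{The field $\vvec$ is planar and $\kvec$ is outside its plane.} Again all the sums $\pvec+\lvec$ are distinct. The field $\fvec$ cannot be parallel to both $\kvec^{(1)}\times\kvec$ and $\kvec^{(2)}\times\kvec$, so it is a single harmonic. If $\vvec$ is in family (c), the earlier fields are single harmonics already. If $\vvec$ consists of jets along $\evec$, then no $\fvec_j$ is parallel to $\kvec^{(j)}\times\kvec$, since $\evec\cdot\kvec\ne0$. So they are single harmonics in this case too.

\emph{The field $\vvec$ is planar and $\kvec$ is in its plane.} Write $\vvec=(\psi,\theta)$ and $\fvec=(\varphi,\chi)$. Equation \eqref{eq:cross} becomes
\[
\{\psi,\chi\}+\{\varphi,\theta\}=0,\qquad\{\psi,\Delta\varphi\}+\{\varphi,\Delta\psi\}=0 .
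\]
If $\psi=0$, the observation on transverse derivatives gives $\varphi=0$, so $\fvec$ is another jet. Otherwise $\Delta\psi=-\lambda^2\psi$ and $\theta=c\psi$, so that $\{\psi,\chi-c\varphi\}=\{\psi,\Delta\varphi+\lambda^2\varphi\}=0$. The same observation gives $\chi=c\varphi$ and $\Delta\varphi=-\lambda^2\varphi$. So $\fvec$ is a single harmonic.

\emph{The wave vectors of $\vvec$ span three dimensions.} Then $\nabla\times\vvec=\lambda\vvec$, and \eqref{eq:cross} says that $[\vvec,\hvec]=0$, where $\hvec=\nabla\times\fvec-\lambda\fvec$. The component along $\kvec$ is $\hvec\cdot\nabla(\kvec\cdot\vvec)=0$. The scalar $\kvec\cdot\vvec$ contains every wave vector $\pvec$ of $\vvec$, since $\avec_\pvec$ is circularly polarized and $\pvec$ is not parallel to $\kvec$. So $\hvec$ is perpendicular to all these wave vectors, and hence vanishes. Once more $\fvec$ is a single harmonic.
\end{proof}

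If the $\kvec^{(n)}$ are frozen and linearly independent over the rationals, it is enough to assume that $\uvec^{(N)}$ is a solution. In that case each pair of non-parallel harmonics produces a wave vector that no other term produces. No pair can interact, and so every partial sum is a solution.

\section{Examples: columnar and tumbling flows}

The first two examples have $\Ovec=\Omega\ez$ and
\[
\Lmat=\begin{pmatrix}0&-1+\gamma&0\\1+\gamma&0&0\\0&0&0\end{pmatrix},\qquad 0\le\gamma<1,\qquad\Pvec=2(1+\Omega)\ez .
\]
The conditions in Theorem~\ref{thm:main} are analytic in $t$ for this flow. If they hold on an interval, they hold for all time.

\subsection{Elliptical streamlines}

Let $\gamma>0$, which excludes family (a). The horizontal part $\evec_h$ of a material vector moves around the ellipse $(1+\gamma)e_x^2+(1-\gamma)e_y^2=B$, where $B$ is constant. By \eqref{eq:G}, $\Gvec\equiv0$ requires $\evec$ to be an eigenvector of $\Lmat+\Ovec\times$ at all times. If $\evec_h\ne0$, every horizontal direction would then be an eigenvector. This is impossible, since the horizontal block of that matrix is traceless and nonzero. Thus families (b) and (d) require $\evec$ to be vertical.

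The frozen wave vectors are
\[
\kvec=\Big(R\cos\tau,\ R\sqrt{\tfrac{1-\gamma}{1+\gamma}}\,\sin\tau,\ k_z\Big),\qquad \tau=\tau_0+t\sqrt{1-\gamma^2},\qquad
|\kvec|^2=k_z^2+R^2\,\frac{1+\gamma\cos2\tau}{1+\gamma}.
\]
Two of them keep equal lengths only if they share $R^2e^{2i\tau_0}$ and $k_z^2$. Non-parallel wave vectors of equal length must therefore have the form $(\pm\kvec_h,\pm k_z)$, with $\kvec_h$ and $k_z$ both nonzero. This excludes family (d).

For family (c) we may take $\evec=\ez\times\kvec_h$. With $Z=|\evec|^2$, we have $\lambda^2=Z+k_z^2$, $\Pvec_\perp=\Pvec$ and $\Gvec=2(\Omega+B/Z)\ez$. Condition \eqref{eq:balance} becomes
\[
(1+\Omega)Z^3=\kappa^2(Z+k_z^2)(\Omega Z+B).
\]
Since $Z$ ranges over an interval, this holds exactly when $\Omega=-1$ and $\kappa=0$.

The multi-frequency solutions on an elliptical column are thus the axial jets and, at zero total vorticity only, the pairs $(\kvec_h,\pm k_z)$ with $\kappa=0$. By \eqref{eq:bound} all of them are bounded for $t\ge0$. An exponentially growing wave cannot be completed to an exact solution by any finite set of further waves, unless they are all parallel to it.

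\subsection{Circular streamlines}

Let $\gamma=0$ and $\Omega\ne-1$, so that $\Dmat=0$ and $\Gvec=\Pvec_\perp$. Suppose that some wave has $k_z\ne0$. In the planar families we then have $\Pvec_\perp\ne0$. This excludes (b) and (d), and forces $\sigma=\pm1$ in (c). The whole disturbance must therefore be a Beltrami field.

The primary wave in the example of Fabijonas \& Holm (2004) has $k_z/|\kvec|=0.2$. It is a real vector times the sine of the phase, so it is linearly polarized. Their secondary and tertiary fields are therefore not solutions on any open set, however the added waves are chosen. The secondary growth rates keep their meaning as linear short-wave growth rates (Lifschitz \& Fabijonas 1996).

\subsection{A tumbling, stretching flow}

Family (c) contains solutions with strain, a turning axis, and any number of phases. Take $\Ovec=0$. Choose any smooth $\rho(t)>0$ with $\rho(0)=1$, and real constants $\Pi_0$, $\sigma_0\ne0$ and $\lambda_0>0$. Define
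\[
\dot\phi=\frac{\Pi_0\rho^5}{2\sigma_0^2},\qquad \nvec=(\sin\phi,0,\cos\phi),\qquad \bvec=(\cos\phi,0,-\sin\phi),
\]
\[
\Lmat=\frac{\dot\rho}{\rho}\,(3\nvec\nvec^T-I)+\dot\phi\,\bvec\nvec^T+\Big(\dot\phi-\frac{\Pi_0}{\rho}\Big)\nvec\bvec^T .
\]
Then $\Pvec=(\Pi_0/\rho)\ey$ satisfies \eqref{eq:frozen}, the vector $\evec=\rho^2\nvec$ is material, and $\Gvec=2\dot\phi\,\ey$.

For any constant angles $\alpha_j$, the wave vectors $\kvec_j=\lambda_0\rho\,(\bvec\cos\alpha_j+\ey\sin\alpha_j)$ are frozen and have equal lengths. Condition \eqref{eq:balance} holds with $\sigma=\sigma_0\rho^{-3}$. Put $\zeta(t)=\int_0^t\rho^2d\tau$. For arbitrary complex constants $A_j$, the field
\[
\uvec=\Lmat\xvec+e^{-\nu\lambda_0^2\zeta}\operatorname{Re}\sum_{j=1}^NA_j\Big(i\rho\,\hat\kvec_j\times\nvec+\frac{\sigma_0}{\rho^2}\,\nvec\Big)
\exp\Big(i\kvec_j\cdot\xvec+\frac{i\Pi_0\zeta}{\sigma_0}\sin\alpha_j\Big)
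\]
solves the NS equations on all of $\mathbb R^3$. For generic angles its phases are rationally independent. We have not met this family in the literature.

\section{Discussion}

Three results have been obtained. First, the CC solutions with finitely many waves are now known completely. Apart from the classical single-phase solutions, they are the four families of Theorem~\ref{thm:main}. This extends the classification of Kishimoto \& Yoneda (2022) from a fluid at rest to every linear base flow. In particular, any strain at all forces the wave vectors into a plane. Second, WKB-bootstrapping yields global solutions precisely in the cases of Theorem~\ref{thm:boot}, even when each phase carries infinitely many harmonics. Third, all these solutions obey the bound \eqref{eq:bound}, and none of them displays elliptic instability.

In none of these solutions does one wave amplify another. A cascade in which each Kelvin wave drives the next therefore cannot be an exact finite sum of plane waves. This is consistent with the need for corrections in the recent constructions of Euler singularities.

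Two questions are left open. We have not treated sums with infinitely many harmonics whose phases are rationally dependent and whose partial sums are not solutions. Nor have we treated base flows other than a linear flow plus plane waves. On the second point, note that an affine phase can be frozen into a flow $\mathbf U$ on an open set only if $\kvec\cdot\mathbf U$ is affine there. Three independent frozen phases thus already force the base flow to be linear.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}\small

Alp\"oge, L., Buckmaster, T. \& Coiculescu, M. P. 2026 Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772.

Bayly, B. J. 1986 Three-dimensional instability of elliptical flow. {\it Phys. Rev. Lett.} {\bf57}, 2160--2163.

Craik, A. D. D. \& Criminale, W. O. 1986 Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations. {\it Proc. R. Soc. Lond.} A {\bf406}, 13--26.

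Elgindi, T., Hu, W. \& \v Sver\'ak, V. 2017 On 2d incompressible Euler equations with partial damping. {\it Commun. Math. Phys.} {\bf355}, 145--159.

Fabijonas, B. R. \& Holm, D. D. 2004 Multi-frequency Craik--Criminale solutions of the Navier--Stokes equations. {\it J. Fluid Mech.} {\bf506}, 207--215; arXiv:nlin/0304049.

Kishimoto, N. \& Yoneda, T. 2022 Characterization of three-dimensional Euler flows supported on finitely many Fourier modes. {\it J. Math. Fluid Mech.} {\bf24}; arXiv:2110.08039.

Le Diz\`es, S. \& Leblanc, S. 2006 Note on `Multi-frequency Craik--Criminale solutions of the Navier--Stokes equations' by B. R. Fabijonas and D. D. Holm. {\it J. Fluid Mech.} {\bf550}, 43--50.

Li, X., Liu, Y. \& Zhang, P. 2026 The rigidity of periodic solutions to Navier--Stokes equations with finite Fourier expansions. arXiv:2612.27700.

Lifschitz, A. \& Fabijonas, B. 1996 A new class of instabilities of rotating fluids. {\it Phys. Fluids} {\bf8}, 2239--2241.

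Lifschitz, A. \& Hameiri, E. 1991 Local stability conditions in fluid dynamics. {\it Phys. Fluids} A {\bf3}, 2644--2651.

Lundgren, T. S. 1982 Strained spiral vortex model for turbulent fine structure. {\it Phys. Fluids} {\bf25}, 2193--2203.

OpenAI 2026 Finite time blowup for the Euler equation. Preprint, September 2026.

Prugger, A. \& Rademacher, J. D. M. 2020 Explicit superposed and forced plane wave generalized Beltrami flows. arXiv:2003.07824.

Singh, N. K. \& Sridhar, S. 2011 Plane shearing waves of arbitrary form: exact solutions of the Navier--Stokes equations. arXiv:1101.5507.

Walsh, O. 1992 Eddy solutions of the Navier--Stokes equations. In {\it The Navier--Stokes Equations II}, Lecture Notes in Mathematics, vol. 1530, pp. 306--309. Springer.
\endgroup

\end{document}
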